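\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,times,amsmath,amssymb,amsthm}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Limits of Randomization in the $k$-Canadian Traveller Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $k$-Canadian Traveller Problem a traveller must cross a known graph in which up to $k$ edges are blocked. She notices a blockage only when she arrives at it. It has been known since 2008 that the best deterministic competitive ratio is $2k+1$ and that randomized algorithms cannot beat $k+1$. Whether $k+1$ can be attained has remained open. As our main result we show that it cannot: every randomized algorithm has ratio $k+\Omega(k^{1/3})$, even if deleting the source leaves a tree. On such graphs we also achieve the ratio $k+\mathcal{O}(k^{3/4})$, which determines the leading term. For this we steer a greedy traveller with penalty fees, a framing we borrow from work of Albers and Kraft on present-biased planning. For arbitrary graphs we give a polynomial time algorithm with ratio $1.74k+2.32$.
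\end{abstract}

\section{Introduction}

A map shows which roads exist, but not which of them are passable today. A driver who runs into a closure just short of her destination may have to go all the way back and start over. If $k$ roads are closed, this can happen $k$ times, and she ends up driving $2k+1$ times as far as necessary. The natural remedy is to try the routes in random order. When they are disjoint and equally long, she then meets only half of the closures on average and the factor drops to $k+1$. One might hope that the same is possible on every map. The following example shows where the difficulty lies.

Carol has a delivery for a town on the far side of a river. There are four bridges. Each can be reached by a short road of length $1$ and by a slightly longer road of length $1+\delta$. Both roads and bridges may be closed, and Carol finds out only at the riverbank. Suppose she has decided which bridge to try next. If the bridge is closed, she would like to learn this on the short road. But if she always starts with the short road, then closing that road is certain to send her home. She can protect herself by tossing a coin between the two roads, at the price of some extra driving for every closed bridge she visits. Either danger is easy to handle alone. We will see that a long sequence of such decisions cannot be handled at ratio $k+1$.

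\subsection{Related Work}

The Canadian Traveller Problem is due to Papadimitriou and Yannakakis~\cite{PY}. The version with at most $k$ blocked edges, or $k$-CTP, goes back to Bar-Noy and Schieber~\cite{BS}. Westphal~\cite{W} proved that its deterministic competitive ratio is $2k+1$ and that no randomized algorithm is better than $(k+1)$-competitive. To our knowledge the latter bound has not been improved, and its tightness is the basic open question about the problem.

Bender and Westphal~\cite{BW} attain $k+1$ on graphs that consist of node-disjoint paths of arbitrary lengths, see also Shiri and Salman~\cite{SS}. Demaine, Huang, Liao and Sadakane~\cite{DHLS} treat overlapping paths by means of {\em apex trees}, on which they attain $k+1$ if all paths are equally long. Building on this, they give a pseudo-polynomial time algorithm with ratio $(1+\sqrt2/2)k+\mathcal{O}(1)\approx1.707k$ and a polynomial time algorithm that improves on $2k+1$ in lower order terms. Berg\'e et al.~\cite{BHRT} show that memoryless randomized strategies cannot improve the leading term $2k$. Much smaller ratios are possible in special graphs, such as $\Theta(\sqrt k)$ in solid grids with unit costs~\cite{BCMPS}.

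Our approach has parallels in a different kind of planning problem. Albers and Kraft~\cite{AK} guide a naive agent with an unknown present bias through a task graph. They fix a reference path, permit deviations only along a cheapest path tree, and charge a fee at the entrance of each deviation. The fees keep the agent out of bad deviations, and their total is small because no edge is billed repeatedly. A single set of fees then works for all values of the unknown parameter. They also show that uncertainty has a price, by means of two scenarios in which the precaution needed for one is harmful in the other. We carry the framing of entry fees over to our algorithm for apex trees, although we need none of their theorems.

We also use three standard tools of search theory: traversing a tree in depth-first order or its reverse~\cite{G}, geometric guesses with a random offset~\cite{KRT}, and weighting hiding places by their search cost so that all search orders become equally good~\cite{AL}.

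\subsection{Randomization on Apex Trees}

In Section~\ref{sec:apex} we consider graphs that become a tree once the source is deleted. We first settle the open question in the negative. For every $k\ge15$ there is such a graph on which no randomized algorithm is $(k+1)$-competitive, and the excess grows as $\Omega(k^{1/3})$. The bound holds regardless of running time.

We then show that the excess on these graphs is sublinear. Our algorithm follows a reference order of the routes, lets the traveller deviate to shorter ones, and uses entry fees to keep her from running too far ahead. It takes polynomial time and has ratio $k+\mathcal{O}(k^{3/4})$. For apex trees this lowers the leading constant from $1.707$ to the optimal value $1$.

\subsection{Randomization on General Graphs}

In Section~\ref{sec:general} we turn to arbitrary graphs. Here we confine the traveller to a cheapest path tree near the target and admit only detours that are paid for by newly found blockages. The resulting ratio is $1.74k+2.32$. To our knowledge this is the first polynomial time algorithm with a leading constant below $2$, although its constant is slightly larger than the pseudo-polynomial one in~\cite{DHLS}. We do not determine the optimal leading constant for general graphs.

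\section{The Model}

Let $G=(V,E)$ be an undirected graph with non-negative edge costs $c(e)$, a source $s$ and a target $t$. The traveller knows $G$ and $k$. An unknown set $B$ of at most $k$ edges is {\em blocked}, and $G-B$ contains a path from $s$ to $t$. The cost of a cheapest such path is $\OPT$. Whenever the traveller visits a node, she sees which of its edges are blocked. Her cost $\ALG$ is the length of her walk from $s$ to $t$. A randomized algorithm is {\em $\varrho$-competitive} if $\E[\ALG]\le\varrho\,\OPT$ for every $B$ fixed in advance.

Our algorithms take note of a blocked edge only when they try to traverse it. We then say that the edge is {\em discovered}. We assume that the distance $L$ from $s$ to $t$ in $G$ is positive. This loses no generality, since paths of cost $0$ can be tried for free beforehand.

\subsection{Carol's Scenario}

We call $G$ an {\em apex tree} if $G-s$ is a tree, which we root at $t$. The edges at $s$ are the {\em entries}. Each entry $x$ determines a {\em route}, namely $x$ followed by the tree path to $t$. We denote its cost by $y(x)$.

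In Carol's scenario $t$ has four children, one per bridge, and each child has two leaves. Tree edges cost $0$, and the two leaves have entries of cost $1$ and $1+\delta$. If a bridge is blocked, a round trip that starts with the long entry costs at least $2+\delta$ instead of $2$. If only the tree edge behind the short entry is blocked, starting with that entry raises the cost of reaching $t$ over this bridge from $1+\delta$ to $3+\delta$. The two risks are therefore comparable when the second event has probability about $\delta/2$.

\subsection{Guessing the Optimum}

Both of our algorithms work in {\em phases}. Given a base $R>1$, draw $u$ uniformly from $[0,1)$ and use the {\em guess} $LR^{u+i}$ in phase $i=0,1,\ldots$ For $y\ge L$ let $D(y)$ be the least guess that is at least $y$. Since $\log_R(D(y)/y)$ is uniform on $[0,1)$, all $L\le y\le y'$ satisfy
\begin{equation}\label{eq:guess}
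\E[D(y)]=\frac{R-1}{\ln R}\,y
\qquad\text{and}\qquad
\Pr[D(y)\ne D(y')]=\min\{1,\log_R(y'/y)\}.
\end{equation}
We write $D^*=D(\OPT)$. For constant $R$ the number of phases up to $D^*$ is polynomial in the input size.

\section{Apex Trees}\label{sec:apex}

\subsection{A Lower Bound}

To defeat the ratio $k+1$, we confront the traveller with Carol's decision many times in a row. Let $n=k+1\ge16$ and set
\[
r=\lfloor n/16\rfloor,\qquad \mu=r^{1/3}/1000,\qquad p=\mu/r,\qquad \delta=2p.
\]
Note that $16r\le n<32r$.

The root $t$ is the only {\em hub} of level $1$. Each hub of level $j\le r$ has four children, called {\em forks}. Each fork has two children, which are hubs of level $j+1$ and are attached by a {\em left} and a {\em right} edge. Each hub of level $r+1$ has $n-4r$ children, which are leaves. All tree edges cost $0$. A leaf whose path to $t$ contains $i$ right edges has an entry of cost $1+i\delta$. This defines an apex tree $G_k$.

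The blocked edges are arranged along a random path from $t$ to a hub of level $r+1$, which we call the {\em spine}. At each hub of level at most $r$ the spine picks a fork uniformly. It then takes the right edge with probability $p$ and the left edge otherwise. All choices are independent. Let $S$ be the set of tree edges that touch the spine without belonging to it. It contains four edges for each of the levels $1,\ldots,r$ and $n-4r$ edges at the last hub, so $|S|=n$.

The {\em region} of $e\in S$ is the subtree below $e$. Every leaf lies in exactly one region. Let $y_e$ be the cost of a cheapest entry into the region of $e$. For $g\in S$, the instance $(S,g)$ blocks the $k$ edges of $S\setminus\{g\}$ and has optimum $y_g$.

The idea of the proof is to weight the instances such that the order in which the regions are searched hardly matters. The only exceptions are the left edges in $S$, which get almost no weight. A traveller who prefers cheap entries visits their regions too early. A traveller who does not pays too much for other regions.

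\begin{theorem}\label{thm:lower}
For every $k\ge15$, the competitive ratio of any randomized algorithm on $G_k$ is at least
\[
k+1+\frac{\lfloor(k+1)/16\rfloor^{1/3}}{32000}.
\]
\end{theorem}

\begin{proof}
Fix a deterministic algorithm that reaches $t$ on every instance. We first describe its behavior for a given $S$. Simulate it with all of $S$ blocked. As long as the region of some $g$ has not been entered, its observations agree with those on $(S,g)$, so it must go on to enter a further region. Hence it enters all regions. Let $\prec$ order $S$ by the time of first entry and let $\mathrm{rank}(e)\in\{1,\ldots,n\}$ be the position of $e$. Call $e$ {\em wasteful} if the first entry into its region costs more than $y_e$, and hence at least $y_e+\delta$.

On $(S,g)$ the algorithm follows the simulation until it enters the region of $g$. Up to then it can change regions only via $s$. Therefore
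\[
\ALG(S,g)\ge C_g+\delta\,|\{e\prec g\mid e\text{ wasteful}\}|,
\qquad\text{where } C_g=y_g+2\sum_{e\prec g}y_e .
\]

Let $A$ be the set of left edges in $S$ and $a=|A|$. Each right turn of the spine contributes one such edge. Thus $a$ is binomial with mean $\mu$, and $\E[a^2]\le\mu^2+\mu$. Moreover, all $y_e$ lie in $[1,1+\delta(a+1)]$. Define non-negative weights by $w_g=y_g-1$ for $g\in A$ and $w_g=y_g$ otherwise. Our goal is to bound the expectation of
\[
\Gamma=\sum_{g\in S}w_g\bigl(\ALG(S,g)-ny_g\bigr)
\]
from below. Whatever the order $\prec$ is, we have $\sum_g y_gC_g=(\sum_g y_g)^2$. Consequently,
\begin{equation}\label{eq:three}
\Gamma\ge\Bigl[\Bigl(\sum_g y_g\Bigr)^2-n\sum_g y_g^2\Bigr]
+\sum_{g\in A}(ny_g-C_g)
+\delta\sum_{e\text{ wasteful}}\ \sum_{g\succ e}w_g .
\end{equation}

We consider the three terms in turn. The first is $-n^2$ times the variance of the values $y_g$, so it is at least $-n^2\delta^2(a+1)^2/4$. For the second term we use $C_g\le2\,\mathrm{rank}(g)(1+\delta(a+1))$, which gives
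\[
ny_g-C_g\ge n-2\,\mathrm{rank}(g)-2n\delta(a+1).
\]
For the third term consider the three edges of $S$ at the spine's hub of level $j\le r$. Let $N_j$ count those that are wasteful and whose region is entered before any leaf below the spine's fork of level $j$. Each of them precedes all $n-4r\ge3n/4$ edges at the last hub, and these have weight at least $1$.

We now collect the contributions of level $j$. If the spine turns right at this level, let $g_j$ be the corresponding edge of $A$ and set $Q_j=n-2\,\mathrm{rank}(g_j)+\frac34n\delta N_j$. Otherwise set $Q_j=\frac34n\delta N_j$. Then~\eqref{eq:three} yields
\begin{equation}\label{eq:levels}
\Gamma\ge\sum_{j=1}^rQ_j-\frac{n^2\delta^2(a+1)^2}{4}-2n\delta a(a+1).
\end{equation}

We claim that $\E[Q_j]\ge np/8$. Condition on the spine up to its hub $v$ of level $j$. Run a second simulation that blocks the edges of $S$ of levels less than $j$ and all four edges from $v$ to its forks. As before, the algorithm must eventually enter the subtrees of all four forks. Call a fork {\em right-first} if the first leaf visited in its subtree lies below its right edge. Let $z$ be the number of such forks. The order of the four forks and their labels do not depend on the remaining choices of the spine. Furthermore, the two simulations agree up to and including the first entry below the fork that the spine picks.

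Suppose the spine turns right. With probability $1-z/4$ its fork is not right-first. In this case $g_j$ precedes all other edges of $S$ below that fork, so $\mathrm{rank}(g_j)\le4j\le n/4$. In the other case $\mathrm{rank}(g_j)\le n$. The rank term of $Q_j$ thus has expectation at least
\[
p\Bigl(\Bigl(1-\frac z4\Bigr)\frac n2-\frac z4\,n\Bigr)=np\Bigl(\frac12-\frac{3z}8\Bigr).
\]
Next, every right-first fork entered before the spine's fork contributes to $N_j$. The $i$-th fork is entered before the spine's fork with probability $(4-i)/4$. Hence $N_j$ has expectation at least $(0+1+\cdots+(z-1))/4=z(z-1)/8$. As $\delta=2p$, the conditional expectation of $Q_j$ is at least
\[
np\Bigl(\frac12-\frac{3z}8+\frac{3z(z-1)}{16}\Bigr).
\]
For $z=0,\ldots,4$ the bracket equals $1/2$, $1/8$, $1/8$, $1/2$ and $5/4$. This proves the claim.

It remains to put the pieces together. By $n<32r$, $\delta=2\mu/r$ and the choice of $\mu$, the two subtracted terms in~\eqref{eq:levels} have total expectation at most
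\[
\frac{32n\mu^2}{r}(\mu^2+3\mu+1)+\frac{4n\mu}{r}(\mu^2+2\mu)
=n\mu\,\frac{32\mu^3+100\mu^2+40\mu}{r}\le\frac{n\mu}{16}.
\]
Since $rp=\mu$, we obtain $\E[\Gamma]\ge n\mu/16$ for every deterministic algorithm. By averaging, the same holds for every randomized algorithm. If the latter is $\varrho$-competitive, then
\[
\frac{n\mu}{16}\le\E[\Gamma]\le(\varrho-n)\,\E\Bigl[\sum_g w_gy_g\Bigr].
\]
The root mean square of $\delta(a+1)$ is at most $\delta(\mu+2)<0.01$. So the last expectation is at most $n\,\E[(1+\delta(a+1))^2]\le2n$, and we conclude that $\varrho\ge n+\mu/32$.
\end{proof}

The edges of cost $0$ are a convenience. Giving them a sufficiently small positive cost does not decrease $\ALG$ and changes $\OPT$ arbitrarily little. Moreover, scaling all costs shows that an additive constant in the definition of competitiveness would not help.

\subsection{Entry Fees}

Theorem~\ref{thm:lower} raises the question whether Carol's dilemma also affects the leading constant. We now show that on apex trees it does not.

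For an edge $e$ let $I_e$ be the set of entries whose route contains $e$. A depth-first traversal of the tree orders the entries such that every $I_e$ is an interval. As our {\em reference order} we take this order or its reverse, each with probability $1/2$. To {\em probe} an entry $x$, the traveller follows its route. She either reaches $t$, or discovers a blocked edge and returns to $s$ at a total cost of at most $2y(x)$. An entry is {\em alive} if its route contains no discovered edge. In the phase with guess $D$ it is {\em available} if it is alive and $y(x)\le D$.

A traveller who sticks to the reference order avoids half of the blocked edges, but may find the others on needlessly long routes. A traveller who always takes a cheapest route has the opposite problem. We therefore let her choose greedily but charge for running ahead. Let $m=\lceil k^{1/4}\rceil$ and define the {\em class} of an available entry as $\gamma(x)=\lceil m\,y(x)/D\rceil\in\{1,\ldots,m\}$. Its {\em fee} $f(x)$ is the number of entries before $x$ in the reference order that have been probed in the current phase. Its {\em perceived cost} is $m\gamma(x)+f(x)$.

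\begin{algorithm}[ht]
\caption{\sc EntryFees}
draw the reference order and, independently, guesses with base $R=\mathrm{e}$\;
\ForEach{guess $D$ in increasing order}{
  \While{an entry is available}{
    $x\gets$ available entry of least perceived cost, the earliest in case of a tie\;
    probe $x$ and stop if $t$ is reached\;
  }
}
\end{algorithm}

For the analysis, let the {\em cell} of a blocked edge $e$ consist of the entries whose route, followed from $s$, has $e$ as its first blocked edge. Only these entries can discover $e$. Their routes contain the same blocked edges, so they all die at the same time. If the cell is not empty, let $y_e$ be the least value of $y$ in it. When a probe of $x$ discovers $e$, we call $y(x)-y_e$ its {\em overhead}. Finally, let $g$ be the entry of an optimal path.

\begin{proposition}\label{prop:fees}
(a) In a phase with guess $D$ and $\kappa$ failed probes, the total overhead is at most $2\kappa D/m$.
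(b) In the phase with guess $D^*$, at most $m^3$ entries that come after $g$ in the reference order are probed.
\end{proposition}

\begin{proof}
We begin with (a). Suppose that $x$ discovers $e$, and let $x'$ be a cheapest entry in the cell of $e$. Then $x'$ is available when $x$ is chosen. If $\gamma(x')=\gamma(x)$, the overhead is at most $D/m$. Otherwise $\gamma(x')<\gamma(x)$, and the choice of $x$ implies
\[
f(x')-f(x)\ge m(\gamma(x)-\gamma(x'))>0 .
\]
So $x'$ comes after $x$, and $f(x')-f(x)$ entries between them have been probed in this phase. We say that $x$ {\em bills} these entries. The overhead is at most $(1+\gamma(x)-\gamma(x'))D/m$, which is at most $D/m$ plus $D/m^2$ per billed entry.

It suffices to show that no entry $z$ is billed more than $m$ times. Suppose that $z$ is billed by $x$ as above and later by $\hat x$. Since $I_e$ is an interval containing $x$ and $x'$, it contains $z$. The entry $\hat x$ comes before $z$, and it lies outside $I_e$ because it is alive after the discovery of $e$. Hence it comes before $x$. When $x$ was chosen, $\hat x$ was available, had no larger fee and would have won a tie. It follows that $\gamma(\hat x)>\gamma(x)$. As there are only $m$ classes, (a) follows.

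We continue with (b). Entries of the same class are probed in the reference order. Consider the $i$-th probed entry $x$ of some class among those after $g$. At the time of this probe $f(x)-f(g)\ge i-1$. On the other hand $g$ is available, so $f(x)-f(g)\le m(\gamma(g)-\gamma(x))<m^2$. Thus $i\le m^2$, and summing over the classes proves (b).
\end{proof}

Up to lower order terms, the traveller thus enjoys the advantages of both strategies.

\begin{theorem}\label{thm:apex}
On apex trees {\sc EntryFees} runs in polynomial time and is $(k+\mathcal{O}(k^{3/4}))$-competitive.
\end{theorem}

\begin{proof}
The algorithm makes at most $k+1$ probes and ends in the phase with guess $D^*<\mathrm{e}\cdot\OPT$. Consider a blocked edge $e$ with a non-empty cell. It can only be discovered in the phase with guess $D(y_e)$, because no entry of its cell is available earlier and none is alive afterwards. Since $g\notin I_e$, the interval $I_e$ comes before $g$ with probability $1/2$.

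Call $e$ {\em early} if $D(y_e)<D^*$, or if $D(y_e)=D^*$ and $I_e$ comes before $g$. Let $\lambda=\ln(y_e/\OPT)$. By~\eqref{eq:guess}, the probability that $e$ is early is $1$ for $\lambda<-1$, it is $(1-\lambda)/2$ for $|\lambda|\le1$, and it is $0$ for $\lambda>1$. Because $2/\mathrm{e}<1$ and $\mathrm{e}^{\lambda}(1-\lambda)\le1$, in all cases
\[
2y_e\Pr[e\text{ is early}]\le\OPT .
\]

An edge that is not early can only be discovered in the last phase, by an entry after $g$. Adding up the early edges, their overhead, the probes after $g$ and the successful probe, Proposition~\ref{prop:fees} gives
\[
\E[\ALG]\le k\,\OPT+\Bigl(\frac{4k}m+2m^3+1\Bigr)\mathrm{e}\cdot\OPT .
\]
The theorem follows from $m=\lceil k^{1/4}\rceil$.
\end{proof}

\begin{corollary}
The randomized competitive ratio of $k$-CTP on apex trees lies between $k+\Omega(k^{1/3})$ and $k+\mathcal{O}(k^{3/4})$.
\end{corollary}

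\section{General Graphs}\label{sec:general}

In a general graph the paths through a blocked edge need not form an interval of any common order. We deal with this by separating three kinds of blockages. Those close to $s$ are cheap to find. Those close to $t$ that have a local bypass lead either to $t$ or to a second blockage, which shares the cost of the journey. The remaining ones are bridges of the neighborhood of $t$. They are arranged like a tree, so randomization can avoid half of them.

\subsection{Gates and Trips}

Fix a guess $D$ and let $\theta=D/4$. Let $H$ be $G$ without the edges discovered so far, and let $h(v)$ be the distance from $v$ to $t$ in $H$. The graph $J$ consists of the nodes $v$ with $h(v)\le\theta$ and the edges $\{v,w\}$ of $H$ with $c(v,w)+\min\{h(v),h(w)\}\le\theta$. It contains every path of $H$ that ends in $t$ and costs at most $\theta$. In particular, it is spanned by a cheapest path tree $T$ rooted at $t$.

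A node is {\em near} if its distance from $s$ in $H$ is at most $3\theta$. An {\em approach} is a cheapest path in $H$ from $s$ to a near node, followed by at most one more edge of $H$. Let $\ell(x)$ be the least cost of an approach that ends in $x$, or $\infty$ if there is none.

\begin{definition}[Gate]
A gate is a node $x$ of $J$ with $\ell(x)+h(x)\le D$.
\end{definition}

Every near node of $J$ is a gate. As edges are discovered, $J$, the set of near nodes and the set of gates can only shrink.

Suppose that an edge $e$ of $T$, leading from $v$ towards $t$, is not a bridge of $J$. Then another edge $\{z,z'\}$ of $J$ leads from a node $z$ in the subtree of $v$ to a node $z'$ outside it. Following $T$ from $v$ to $z$, crossing this edge and following $T$ to $t$ costs at most $h(z)+c(z,z')+h(z')\le2\theta$. We call this path a {\em bypass} of $e$.

A {\em trip} to a gate $x$ consists of the following steps. It stops as soon as $t$ is reached.
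\begin{enumerate}
\item Follow a cheapest approach to $x$. If a blocked edge is discovered, return to $s$ and end the trip.
\item Follow $T$ towards $t$ until a blocked edge $e$ is discovered.
\item If $e$ was not a bridge of $J$, follow a bypass of $e$ until another blocked edge is discovered.
\item Backtrack to $x$. Whenever the current node $v$ satisfies $h(v)\le\theta$, first extend the walk along a cheapest path from $v$ to $t$ until a blocked edge is discovered, and backtrack from there by the same rule. Once the walk is retracted to $x$ and $h(x)>\theta$, return to $s$ along the approach.
\end{enumerate}

By step 4, a failed trip removes from $J$ all nodes visited between the arrival at $x$ and the final departure from $x$. We call a trip {\em costly} if step 2 discovers a bridge of $J$ after a walk of length more than $3\theta$ from $s$.

\begin{proposition}\label{prop:trip}
Consider a trip that discovers $j$ edges. If it fails, then $j\ge1$ and its cost is at most $3Dj/2$, plus $D/2$ if it is costly. If it succeeds, its cost is at most $3Dj/2+2D$.
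\end{proposition}

\begin{proof}
The cost is at most twice the length of the forward moves. Those of steps 1 and 2 have total length at most $D$. Each further forward run follows a discovery and has length at most $2\theta=D/2$. So a successful trip costs at most $(j+2)D$ and a failed one at most $(j+1)D$. This settles all cases except that of a failed trip with $j=1$ that is not costly. Such a trip skips step 3, so it turns back after a walk of length at most $3\theta$ and costs at most $3D/2$.
\end{proof}

\subsection{Choosing the Gates}

It remains to keep the number of costly trips small. The {\em pocket} of a bridge of $J$ is the set of nodes it separates from $t$. Any two pockets are nested or disjoint. As $J$ shrinks, the bridge remains the only edge of $J$ that can leave this node set.

Algorithm~\ref{alg:search} descends through the pockets at random, much like the search of apex trees in~\cite{DHLS}. Its argument $U$ is either $V$ or a set that was a pocket when the call began. An {\em inner pocket} of $U$ is the pocket of a current bridge with both ends in $U$. The {\em core} of $U$ consists of the nodes of $J$ that lie in $U$ but in no inner pocket. If it is not empty, it is a $2$-edge-connected component of $J$. It contains $t$ if $U=V$, and the inner end of the bridge of $U$ otherwise.

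\begin{algorithm}[ht]
\caption{{\sc Search}$(U)$}\label{alg:search}
\While{$U$ contains a gate}{
  \eIf{the core of $U$ contains a gate}{
    make a trip to a gate $x$ of the core that minimizes $\ell(x)+h(x)$\;
  }{
    choose $U'$ uniformly among the maximal inner pockets of $U$ that contain a gate\;
    {\sc Search}$(U')$\;
  }
}
\end{algorithm}

A phase consists of the call {\sc Search}$(V)$. Every iteration of a loop leads to at least one trip, since the recursion passes to smaller and smaller sets. Call an edge {\em far} if both its ends have distance more than $3\theta$ from $s$ in $G-B$. This notion does not depend on the run. Moreover, no far edge is ever discovered on an approach.

\begin{proposition}\label{prop:stack}
Suppose a costly trip is made while the active calls are $V=U_0\supset U_1\supset\cdots\supset U_d$, and let $e_i$ be the bridge of $U_i$. Then the edge discovered in step 2 is one of $e_1,\ldots,e_d$, and it is far.
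\end{proposition}

\begin{proof}
For $i<d$ let $K_i$ be the subgraph of $J$ induced by the core of $U_i$ at the time $U_{i+1}$ was chosen. It contains the outer end of $e_{i+1}$. It contained no gate at that time, so none of its nodes has been near since.

We claim that since then neither an edge of $K_i$ nor, for $i\ge1$, the edge $e_i$ has been discovered. An approach cannot have done so, because these edges have no near end. If steps 2 to 4 of a trip had done so, that trip would have left $U_{i+1}$ along edges of $J$ and hence visited the outer end of $e_{i+1}$. This node would have been removed from $J$, and all of $U_{i+1}$ with it. But $U_d$ still contains a gate, which proves the claim.

When $U_{i+1}$ was chosen, all paths of $J$ from $K_i$ to $t$ ran within $K_i,e_i,K_{i-1},\ldots,K_0$. By the claim, $h$ is therefore unchanged on $K_i$. So $K_i$ is still a subgraph of $J$, and none of its edges is a bridge. The gate $x$ of the present trip lies in the core of $U_d$. Consequently, the only bridges on its path in $T$ are $e_d,\ldots,e_1$.

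All ends of these edges lie in some $K_i$ and are not near, except possibly for the inner end $v$ of $e_d$. Suppose that the trip discovers $e_d$ and that $v$ is near. Then $v$ is a gate in the core of $U_d$. By the choice of $x$, the traveller reaches $v$ after a walk of length $\ell(x)+h(x)-h(v)\le\ell(v)\le3\theta$, so the trip is not costly. Hence the discovered edge has no near end. Since $G-B$ is a subgraph of $H$, it is far.
\end{proof}

This allows us to balance the costly trips against blocked edges that the traveller never meets.

\begin{proposition}\label{prop:balance}
If $D\ge\OPT$, the phase reaches $t$. Its expected number of costly trips is at most the expected number of blocked edges that are never discovered.
\end{proposition}

\begin{proof}
Let $x^*$ be the first node of an optimal path from which the remaining cost is at most $\theta$. Either $x^*=s$ or its predecessor is near at all times. So $x^*$ is always a gate, and the rest of the optimal path always lies in $J$. Say that a call is {\em good} if its set contains $x^*$. A good call never returns. As at most $k$ trips fail, $t$ is reached.

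The bridge of a good call lies on the optimal path and is not blocked. By Proposition~\ref{prop:stack}, costly trips therefore occur only within calls that are not good.

Consider a random choice made by a good call, and condition on the past. Let $S_1,\ldots,S_q$ be the pockets on offer. The core contains no gate, so we may assume $x^*\in S_1$. Let $B_i$ be the set of far blocked edges that currently belong to $J$ and have an end in $S_i$. These sets are disjoint.

If some $S_i$ with $i\ne1$ is chosen, we record a {\em charge} of $|B_i|$. By Proposition~\ref{prop:stack}, each costly trip within {\sc Search}$(S_i)$ discovers a different edge of $B_i$. The total charge therefore bounds the number of costly trips.

If $S_1$ is chosen, we record a {\em credit} of $\sum_{i\ne1}|B_i|$. All later trips then go to gates in $S_1$. Each forward run in steps 2 to 4 follows a simple path of $J$ towards $t$. If it starts outside $S_i$, it uses no edge with an end in $S_i$, because only one edge of $J$ leaves that set. By induction no such run touches $S_i$ for $i\ne1$. Approaches do not discover far edges either, so the credited edges are never discovered. Edges credited later have an end in $S_1$, so no edge is credited twice.

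The expected charge and the expected credit of the choice both equal $\frac1q\sum_{i\ne1}|B_i|$. Summing over the boundedly many choices completes the proof.
\end{proof}

\subsection{Bounding the Competitive Ratio}

A phase with $D\ge\OPT$ thus pays $3D/2$ per blocked edge in expectation, whereas an earlier phase may pay twice its guess per edge. The base $R=4/3$ balances these two rates.

\begin{theorem}\label{thm:general}
On arbitrary graphs, $k$-CTP admits a randomized polynomial time algorithm with competitive ratio at most
\[
\frac{3k/2+2}{3\ln(4/3)}\le1.74k+2.32 .
\]
\end{theorem}

\begin{proof}
Run {\sc Search}$(V)$ for the guesses with base $4/3$ until $t$ is reached, keeping all discovered edges deleted. There are at most $k+1$ trips, and all steps reduce to computing cheapest paths and bridges. Hence the running time is polynomial.

Condition on the guesses. By Proposition~\ref{prop:balance} no guess beyond $D^*$ is used. By Proposition~\ref{prop:trip}, failed trips of earlier phases cost at most $2\cdot\frac34D^*=3D^*/2$ per discovered edge. Let $F$ be the total number of discovered edges and $X$ the number of costly trips in the phase with guess $D^*$. Then
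\[
\ALG\le\Bigl(\frac32F+\frac12X+2\Bigr)D^*.
\]
Proposition~\ref{prop:balance} gives $\E[X]\le k-\E[F]$, so the conditional expectation of $\ALG$ is at most $(3k/2+2)D^*$. Finally, $\E[D^*]=\OPT/(3\ln(4/3))$ by~\eqref{eq:guess}.
\end{proof}

Together with Theorem~\ref{thm:lower} we obtain the following bounds.

\begin{corollary}
The best ratio of a randomized polynomial time algorithm for $k$-CTP lies between $k+\Omega(k^{1/3})$ and $1.74k+2.32$. Even with unlimited time, the ratio $k+1$ is unattainable for every $k\ge15$.
\end{corollary}

\end{document}
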